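\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\AAA}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation*}{Notations}

\begin{document}

\title{A short proof of the generalized effective Wiener--Ikehara theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \tableofcontents}

\begin{abstract}
De Roton and R\'ev\'esz proved an effective Wiener--Ikehara theorem which allows several singularities on the boundary line and assumes only moderate or slow decrease. We obtain both forms of their theorem by integrating the Tauberian condition against one positive measure, built from a kernel of Debruyne. The proof needs no lemma of Ganelius type and no preliminary bound for the function. It also gives smaller error terms, with absolute constants, and removes a growth hypothesis from the slowly decreasing case.
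\end{abstract}

\section{Introduction}

The Wiener--Ikehara theorem and its many variants are surveyed in \cite[Chapter III]{Ko}. We are concerned with the proof of its effective forms.

Throughout, $A:\RR\to\RR$ is a function of locally bounded variation which vanishes on $(-\infty,1)$, and its Mellin--Stieltjes transform
$$
\AAA(s):=\int_{1-}^{\infty}x^{-s}\,dA(x)
$$
is assumed to converge for $\Re s>1$. The classical statement reads as follows.

\begin{theorem}[Wiener--Ikehara]
If $A$ is nondecreasing and $\AAA(s)-c/(s-1)$ extends continuously to $\Re s\geq 1$, then $A(x)/x\to c$ as $x\to\infty$.
\end{theorem}

The following quantitative versions are the closest to our subject.
\begin{itemize}
\item Tenenbaum \cite[Theorem II.7.13]{Te} treats nondecreasing $A$ and one singularity of real order. He damps $e^{-u}A(e^u)$ by the factor $e^{-\sigma u}-e^{-2\sigma u}$ and applies a form of a lemma of Ganelius. The resulting error term involves the transform only on two vertical segments inside the half-plane of convergence.

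\item De Roton and R\'ev\'esz \cite[Theorems 6.3 and 6.4]{RR} extend this to several singularities, and to moderate or slow decrease. They first bound the supremum of the damped function, then use this bound to control its increments, and finally apply a localized Ganelius--Tenenbaum lemma. For slow decrease they also need a separate boundedness theorem.

\item Debruyne \cite{D1,D2} showed that one-sided conditions are easily handled with a band-limited kernel that changes sign at the origin. (One-sided band-limited approximation is an older, related tool, see \cite{GV,CH}.) In \cite{D3} he derives a quantified Wiener--Ikehara theorem from regularity assumptions on the boundary values of the transform, and \cite[Remark 3.4]{D3} discusses a quantified slow decrease. That proof has two stages. A positive kernel gives a bound for the function on the whole half-line, and this bound is the input for the sign-changing kernel.
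\end{itemize}

Here we prove the two theorems of de Roton and R\'ev\'esz, for all values of their parameters, in a single stage. The damping factor is Tenenbaum's. The sign-changing kernel, namely $y$ times a translate of the Jackson kernel, and the way its sign is exploited are Debruyne's \cite[Lemma 2.1 and Theorem 2.2]{D1}. We add two observations. First, the damping factor can be made part of the averaging measure, so that the Tauberian condition is applied to $A(x)/x$ itself and the increments of a damped function never occur. Second, the error caused by moderate decrease is governed by a second moment with respect to the same measure. This moment is again a band-limited average, so the transform controls it directly and no bound for $A$ is required in advance.

Section \ref{sec:decrease} recalls the Tauberian conditions and Section \ref{sec:prelim} contains two elementary estimates for the damping factor. The averaging lemma is proved in Section \ref{sec:local}. The effective theorems are stated and deduced from it in Section \ref{sec:main}.

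\begin{notation*}
Constants implied by $O$, $\ll$ and $\gg$ are absolute, unless the contrary is stated. We write $a_+:=\max(a,0)$ and $\widehat h(\tau):=\int_\RR e^{-i\tau u}h(u)\,du$, and we put
$$
f(u):=e^{-u}A(e^u).
$$
\end{notation*}

\section{Conditions of moderate and slow decrease}\label{sec:decrease}

We recall the two conditions used in \cite{RR} and express each of them as an upper bound for $f(u)-f(v)$, $u\leq v$.

\begin{definition}[de Roton--R\'ev\'esz]
The function $A$ is \emph{moderately decreasing} on $[0,\infty)$ if
\begin{equation}\label{eq:moderate}
A(x')-A(x)\geq -B_1(x'-x)-B_2\max(1,x)\varphi(x)\qquad(0\leq x\leq x'),
\end{equation}
where $B_1,B_2\geq 0$ are constants and $\varphi$ is nonincreasing, equals $1$ on $[0,1]$ and tends to $0$ at infinity.
\end{definition}

In this case put $B:=B_1+B_2$ and $g:=f+B$. Using \eqref{eq:moderate} with $(x,x')=(0,e^u)$, and then with $(x,x')=(e^u,e^v)$, we find
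\begin{equation}\label{eq:g}
g(u)\geq 0,\qquad g(v)\geq e^{u-v}g(u)-B_2\varphi(e^u)\qquad(0\leq u\leq v).
\end{equation}
Since $1-e^{u-v}\leq v-u$, it follows that
\begin{equation}\label{eq:dropmod}
f(u)-f(v)\leq (v-u)\,g(u)+B_2\varphi(e^u)\qquad(0\leq u\leq v).
\end{equation}

For the second condition, let $\lambda>1$, $X\geq 1$ and
$$
\nu(\lambda,X):=\sup\left\{\frac{A(x)}{x}-\frac{A(x')}{x'}~:~X\leq x\leq x'\leq\lambda x\right\}.
$$
This quantity is nonnegative and nonincreasing in $X$. We write $\overline\nu(\lambda):=\nu(\lambda,1)$ and $\nu(\lambda):=\lim_{X\to\infty}\nu(\lambda,X)$.

\begin{definition}[Schmidt \cite{Sc}]
The function $A(x)/x$ is \emph{slowly decreasing} on $[1,\infty)$ if $\nu(\lambda)\to0$ as $\lambda\downarrow1$.
\end{definition}

For any $T>0$, an interval $[u,v]$ can be cut into at most $1+T(v-u)$ pieces of length at most $1/T$. Hence
\begin{equation}\label{eq:dropslow}
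f(u)-f(v)\leq\big(1+T(v-u)\big)\,\nu(e^{1/T},e^u)\qquad(0\leq u\leq v).
\end{equation}
As $A$ is locally bounded, slow decrease makes $\overline\nu(\lambda)$ finite for some $\lambda>1$, and then for every $\lambda>1$ by \eqref{eq:dropslow}.

\section{Preliminary estimates}\label{sec:prelim}

We shall use the Jackson kernel
$$
J(y):=\frac{3}{8\pi}\left(\frac{\sin(y/4)}{y/4}\right)^4 .
$$
Its Fourier transform vanishes outside $[-1,1]$, being a multiple of the fourfold convolution of the indicator function of $[-1/4,1/4]$. The classical integrals $\int_\RR y^{-4}\sin^4y\,dy=2\pi/3$ and $\int_\RR y^{-2}\sin^4y\,dy=\pi/2$ show that $J$ is an even probability density of variance $12$. Thus, for $\theta=\pm1$,
\begin{equation}\label{eq:J}
\int_\RR y^kJ(y-4\theta)\,dy=
\begin{cases}1&\text{if }k=0,\\ 4\theta&\text{if }k=1,\\ 28&\text{if }k=2.\end{cases}
\end{equation}
With $\kappa:=e^2/(e-1)=4.30\ldots$, the normalized damping factor is
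$$
w(z):=\kappa\,e^{-z}(1-e^{-z})\quad(z>0),\qquad w(z):=0\quad(z\leq0).
$$
It satisfies $w(1)=1$ and $0\leq w\leq\kappa/4<8/7$.

\begin{lemma}\label{l:w}
For all real $z$ we have $|w(z)-1|\leq|z-1|$.
\end{lemma}

\begin{proof}
This is clear for $z\leq0$. On $(0,\infty)$ the function $w(z)/z=\kappa\int_1^2e^{-vz}dv$ decreases, while $w(z)+z$ increases because $w'(z)=\kappa(2e^{-2z}-e^{-z})\geq-\kappa/8>-1$. Comparing both with their values at $z=1$, we see that $w(z)$ lies between $z$ and $2-z$.
\end{proof}

\begin{lemma}\label{l:p}
Let $p_\omega(z):=z^\omega/\Gamma(\omega+1)$. Uniformly for $\omega>-1$ and $z>0$,
$$
w(z)p_\omega(z)\leq\kappa,\qquad w(z)\,|p_\omega(z)-p_\omega(1)|\ll|z-1| .
$$
\end{lemma}

\begin{proof}
In $\Gamma(\omega+1)=\int_0^\infty v^\omega e^{-v}dv$, keep only the range $v>z$ if $\omega\geq0$, and only the range $v<z$ if $\omega<0$. This gives the lower bounds $z^\omega e^{-z}$ and $z^\omega(1-e^{-z})$ respectively. Each is at least $z^\omega w(z)/\kappa$, which proves the first estimate.

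For $|z-1|>1/2$ the second estimate follows from the first. On $[1/2,3/2]$ we have $w\geq1/2$, so $p_\omega\leq2\kappa$ there for every $\omega>-1$. Now $p_\omega'=p_{\omega-1}$ if $\omega>0$, and $|p_\omega'(z)|\leq p_\omega(z)/z$ otherwise. Hence $|p'_\omega|\leq4\kappa$ on this interval, and the mean value theorem completes the proof.
\end{proof}

\section{A local averaging lemma}\label{sec:local}

Let finitely many triples $(c_j,b_j,\omega_j)$ be given, with $c_j\in\CC$, $b_j\in\RR$ and $\omega_j>-1$. The $b_j$ need not be distinct, so $j$ may stand for the double index $(k,l)$ of \cite{RR}. For $\Re s>0$ and $\sigma,T>0$ define, with principal branches,
\begin{align*}
G(s)&:=\frac{\AAA(s+1)}{s+1}-\sum_j\left(\frac{c_j}{(s+ib_j)^{\omega_j+1}}+\frac{\overline{c_j}}{(s-ib_j)^{\omega_j+1}}\right),\\
\eta(\sigma,T)&:=\int_{-T}^{T}|G(2\sigma+i\tau)-G(\sigma+i\tau)|\,d\tau .
\end{align*}
For $u>0$, the expected main term of $f(u)$ and a measure of its size are
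$$
P(u):=\sum_j2\Re\left(c_je^{-ib_ju}\right)\frac{u^{\omega_j}}{\Gamma(\omega_j+1)},\qquad
M(u):=\sum_j|c_j|(1+|b_j|)\,u^{\omega_j}.
$$
Our task is to estimate $E:=f-P$.

For $\varepsilon>0$ the partial integrals $S(x)$ of $\AAA(1+\varepsilon)$ are bounded. Integrating by parts in $A(x)=\int_{1-}^x\xi^{1+\varepsilon}dS(\xi)$ shows that $A(x)/x^{1+\varepsilon}$ is bounded too. We may therefore integrate by parts in $\AAA(s+1)$, and together with Euler's integral for $\Gamma$ this gives
\begin{equation}\label{eq:laplace}
G(s)=\int_0^\infty E(u)e^{-su}\,du\qquad(\Re s>0),
\end{equation}
with absolute convergence.

Now fix $T>0$ and $t\geq\max(1,10/T)$, and abbreviate $\eta:=\eta(1/t,T)$, $M:=M(t)$. Choose $\theta=\pm1$ such that $E(t)=\theta|E(t)|$. From here on, $y$ stands for $T(u-t)$, and $\mu$ is the positive measure on $(0,\infty)$ given by
$$
d\mu(u):=w(u/t)\,J(y-4\theta)\,T\,du .
$$
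By \eqref{eq:J}, the bound $w<8/7$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mu}
\int d\mu\leq2,\qquad\int|y|\,d\mu\leq8,\qquad\int y^2\,d\mu\leq32 .
\end{equation}

\begin{lemma}\label{l:main}
We have $P(t)\ll M$,
\begin{equation}\label{eq:moments}
\int y^kf(u)\,d\mu\ll\eta+M\qquad(k=0,1,2),
\end{equation}
and
\begin{equation}\label{eq:key}
|E(t)|\leq\int y\,\big(f(t)-f(u)\big)\,d\mu+O\left(\eta+\frac MT\right).
\end{equation}
\end{lemma}

\begin{proof}
For $k=0,1,2$ the function $K(u):=Ty^kJ(y-4\theta)$ is continuous and bounded on $\RR$, and $|\widehat K|\leq\|K\|_1\leq28$. Moreover $\widehat K$ vanishes outside $[-T,T]$, since multiplication by $y$ amounts to differentiation of the transform. Let $L(u):=w(u/t)E(u)$ for $u>0$ and $L(u):=0$ otherwise. By \eqref{eq:laplace}, $L$ is integrable and
$$
\widehat L(\tau)=\kappa\big(G(1/t+i\tau)-G(2/t+i\tau)\big).
$$
Fourier inversion for $K$ and Fubini's theorem yield
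\begin{equation}\label{eq:E}
\int y^kE(u)\,d\mu=\int_\RR K(u)L(u)\,du=\frac1{2\pi}\int_{-T}^{T}\widehat K(-\tau)\widehat L(\tau)\,d\tau\ll\eta .
\end{equation}

Next, $p_\omega(u)=t^\omega p_\omega(u/t)$ and $|e^{-ibu}-e^{-ibt}|\leq|b|\,|u-t|$. Lemma \ref{l:p} with $z=u/t$ therefore gives $w(u/t)p_\omega(u)\ll t^\omega$ and
$$
w(u/t)\left|e^{-ibu}p_\omega(u)-e^{-ibt}p_\omega(t)\right|\ll t^\omega\left(\frac1t+|b|\right)|u-t| .
$$
Summing over the terms of $P$ and using $t\geq1$, we get for all $u>0$
\begin{equation}\label{eq:P}
w(u/t)\,|P(u)|\ll M,\qquad w(u/t)\,|P(u)-P(t)|\ll\frac{M|y|}{T}.
\end{equation}
The first of these bounds contains $P(t)\ll M$. Combined with \eqref{eq:J} and \eqref{eq:E}, it also proves \eqref{eq:moments}.

Finally, Lemma \ref{l:w} says that $|w(u/t)-1|\leq|y|/(tT)$ for all real $u$. So by \eqref{eq:J},
$$
\theta\int y\,d\mu\geq4-\frac{28}{tT}\geq1 .
$$
Consequently
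\begin{align*}
|E(t)|&\leq E(t)\int y\,d\mu\\
&=\int y\big(f(t)-f(u)\big)d\mu+\int y\big(P(u)-P(t)\big)d\mu+\int yE(u)\,d\mu .
\end{align*}
The second integral is $O(M/T)$ by \eqref{eq:P} and \eqref{eq:J}, and the third is $O(\eta)$ by \eqref{eq:E}.
\end{proof}

\section{The effective Wiener--Ikehara theorems}\label{sec:main}

We keep the functions $\eta(\sigma,T)$, $P$ and $M$ of Section \ref{sec:local}. The integrand in \eqref{eq:key} is
\begin{equation}\label{eq:sign}
y\,\big(f(t)-f(u)\big)=|y|\,\big(f(\min(u,t))-f(\max(u,t))\big),
\end{equation}
so the Tauberian conditions bound it from above on both sides of $t$. We begin with moderate decrease.

\begin{theorem}\label{th:mod}
Suppose that $A$ satisfies \eqref{eq:moderate}. Then for all $T>0$ and $x\geq\max(e,e^{10/T})$,
\begin{multline*}
\left|\frac{A(x)}x-P(\log x)\right|\ll B_2\varphi(\sqrt x)+\left(1+\frac1T\right)\eta\left(\frac1{\log x},T\right)\\
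+\frac{B_1+B_2+M(\log x)}{T}.
\end{multline*}
\end{theorem}

\begin{proof}
We use Lemma \ref{l:main} with $t=\log x$. For $u>0$ we have
$$
\varphi\big(e^{\min(u,t)}\big)\leq\varphi(\sqrt x)+2|u-t| ,
$$
by monotonicity if $u\geq t/2$, and because $2|u-t|>t\geq1$ otherwise. Hence \eqref{eq:dropmod} and \eqref{eq:sign} give
$$
y\,\big(f(t)-f(u)\big)\leq\frac{y^2}{T}\big(g(t)+g(u)+2B_2\big)+B_2\varphi(\sqrt x)\,|y| .
$$
Here $g(t)=E(t)+P(t)+B\leq|E(t)|+O(M+B)$, and $\int y^2g(u)\,d\mu\ll\eta+M+B$ by \eqref{eq:moments}. So \eqref{eq:key} and \eqref{eq:mu} lead to
$$
|E(t)|\leq\frac{32}{T}\,|E(t)|+O\left(B_2\varphi(\sqrt x)+\eta+\frac{\eta+M+B}{T}\right).
$$
This proves the theorem for $T\geq64$.

For $T<64$ only an order of magnitude is asserted, and the usual positivity argument suffices. On $I:=[t,t+1/64]$ we have $|y-4\theta|\leq5$, so that $J(y-4\theta)\gg1$, and also $w(u/t)\geq1/2$. Thus $\mu(I)\gg T$. By \eqref{eq:g}, $g$ is nonnegative and $g(t)\leq e\,(g(u)+B_2)$ for $u\in I$. With \eqref{eq:moments} we obtain
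$$
Tg(t)\ll\int\big(g(u)+B_2\big)\,d\mu\ll\eta+M+B .
$$
Therefore $|E(t)|\leq g(t)+B+|P(t)|\ll(\eta+M+B)/T$.
\end{proof}

\begin{remark}
For nondecreasing $A$ one may take $B_1=B_2=0$. For $T\geq10$ and $t\geq1$ the theorem then reads $E(t)\ll\eta(1/t,T)+M(t)/T$. With a single singularity of order $\omega+1$, this is Tenenbaum's theorem without the term $(Tt)^{-\omega-1}$ in its relative error.
\end{remark}

We turn to slow decrease.

\begin{theorem}\label{th:slow}
Suppose that $\overline\nu(e)<\infty$, as is the case when $A(x)/x$ is slowly decreasing. Then for all $T>0$ and $x\geq\max(e,e^{10/T})$,
$$
\left|\frac{A(x)}x-P(\log x)\right|\ll\nu\big(e^{1/T},\sqrt x\big)+\eta\left(\frac1{\log x},T\right)+\frac{\overline\nu(e)+M(\log x)}{T}.
$$
\end{theorem}

\begin{proof}
Again let $t=\log x$. If $u\geq t/2$, we apply \eqref{eq:dropslow} directly to \eqref{eq:sign}. If $0<u<t/2$, then $t-u>1/2$, and \eqref{eq:dropslow} with $1$ in place of $T$ gives $f(u)-f(t)\leq3(t-u)\overline\nu(e)$. In both cases
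$$
y\,\big(f(t)-f(u)\big)\leq\big(|y|+y^2\big)\,\nu\big(e^{1/T},\sqrt x\big)+\frac{3y^2}{T}\,\overline\nu(e).
$$
It remains to insert this in \eqref{eq:key} and to use \eqref{eq:mu}.
\end{proof}

These estimates contain the two main theorems of \cite{RR}, which we now recover in their original form. Put $\Omega:=\max_j\omega_j$ and $\omega:=\min_j\omega_j$.

\begin{corollary}[{\cite[Theorems 6.3 and 6.4]{RR}}]
Let $T>0$ and write $t=\log x$. In each of the following cases we have
$$
|A(x)-xP(\log x)|\leq Cx\rho_T(x).
$$
\begin{enumerate}
\item The function $A$ is moderately decreasing on $[0,\infty)$, $t\geq\max(16/15,32/T)$, and $\rho_T(x)=\sqrt{\varphi(\sqrt x)}+\max(R,\sqrt R)$, where
$$
R=\left(\frac{e^{10/T}}T+1\right)\eta\left(\frac1t,T\right)+\frac{e^{10/T}}T\,t^{\Omega_+}+\frac{T^{-\Omega-1}+T^{-\omega-1}}{t}.
$$
Here $C$ depends only on $B_1$, $B_2$, the $c_j$ and the $b_j$.

\item The function $A(x)/x$ is slowly decreasing on $[1,\infty)$, $t\geq\max(1,17/T,17/\sqrt T)$, and
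\begin{gather*}
\rho_T(x)=\sqrt{\Psi(1)\Psi(\sqrt x)}+R+\sqrt{\Psi(1)R},\\
R=\nu(e^{1/T})+\left(1+\frac1T\right)\eta\left(\frac1t,T\right)+\frac{t^{\Omega_+}+\log t}{T}+\frac{T^{-\Omega-1}+T^{-\omega-1}}{t},
\end{gather*}
where $\Psi$ is any nonincreasing function tending to $0$ such that $\nu(e^{1/T},X)\leq\nu(e^{1/T})+\Psi(X)$ for $X\geq1$. Here $C$ depends only on $\overline\nu(e)$, the $c_j$ and the $b_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $t\geq\max(1,10/T)$, so that $t^{\Omega_+}\geq1$ and $M(t)\leq M(1)t^{\Omega_+}$, where $M(1)=\sum_j|c_j|(1+|b_j|)$. The first case follows from Theorem \ref{th:mod}, since $\varphi\leq\sqrt\varphi$ and $e^{10/T}\geq1$. The second follows from Theorem \ref{th:slow}, since $\Psi(\sqrt x)\leq\sqrt{\Psi(1)\Psi(\sqrt x)}$.
\end{proof}

We end by comparing the two sets of error terms. Each of the additional losses in \cite{RR} comes from a step that is absent here. The square roots arise in the localized Ganelius lemma \cite[Lemma 5.2]{RR}, where the tail of the Fej\'er kernel is estimated by a supremum norm. The factor $e^{10/T}$ arises when the damped function is bounded through \cite[Lemma 3.1]{RR}. The terms $T^{-\Omega-1}/t$ and $T^{-\omega-1}/t$ come from a modulus of continuity of the damped main term on the whole line \cite[Lemma 3.2]{RR}, whereas \eqref{eq:P} only compares $P(u)$ with $P(t)$. Lastly, \cite[Theorem 6.4]{RR} assumes $\eta(\sigma,T)=O(\sigma^{-\Omega_+})$ and loses a term $(\log\log x)/T$ because it relies on the boundedness theorem \cite[Theorem 4.1]{RR}. That auxiliary theorem plays no part in the proofs above, and neither the assumption nor the extra term is needed.

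\end{document}
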